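\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\begin{document}

\title{Phantom categories on $\PP^1$ bundles over the projective plane}
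\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the projectivization of a general stable rank two bundle on $\PP^2$ with $c_1=-1$ and $c_2=8$ contains a phantom category, and that the same is true for infinitely many other values of the Chern classes. These threefolds have Picard rank two, and they carry both a full and a non-full exceptional collection of length six. This determines the smallest length at which Kuznetsov's fullness conjecture fails for threefolds that are not Fano. Along the way, we show that Krah's phantom lies in the derived category of a $15$-dimensional algebra with three simple modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Exceptional collections entered algebraic geometry with Beilinson's description of the derived category of projective space \cite{bei}. It is usually much easier to check that a collection is exceptional than to check that it is full. For a long time it was hoped that the second task could be reduced to counting objects. The obstruction is a \emph{phantom}, that is, a nonzero admissible subcategory whose Grothendieck group and Hochschild homology vanish.

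The first phantoms were found by Gorchinskiy and Orlov \cite{go} on products of surfaces of general type, and by B\"ohning, Graf von Bothmer, Katzarkov and Sosna \cite{bbks} on Barlow surfaces. Kuznetsov conjectured that counting still suffices once one full collection is known: if a category has a full exceptional collection of length $m$, then every exceptional collection of length $m$ in it should be full \cite[Conjecture 1.10]{kuz-icm}. Pirozhkov \cite{pir} confirmed this for $\PP^2$ by proving that $\DD^b(\PP^2)$ contains no phantom. Krah \cite{krah} then disproved the conjecture with a collection of length $13$ on the blow up of $\PP^2$ in ten general points. Phantoms have since been found on other rational surfaces of large Picard rank \cite{looming,mxy,hlsz}.

The problem is now to decide how simple a variety or an algebra can be and still contain a phantom. On the algebraic side, Kalck \cite{kalck} observed that a tilting bundle on Krah's surface gives a finite dimensional algebra with a phantom. This algebra has $13$ simple modules. Efimov \cite{efimov} proved that every phantom with vanishing noncommutative motive embeds into a dg category with a full exceptional collection. Recently Liu and Shen \cite{ls} constructed phantoms from directed dg quivers with only three vertices.

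On the geometric side, a theorem of Orlov \cite{orl-glue} realizes any exceptional collection on a tower of projective bundles. This produces phantoms on such towers, but the dimension depends on the collection and is in general large. Fano varieties with phantoms exist in every dimension at least four, and it is an open problem whether they exist in dimension three \cite[Problem 21]{js}. One obtains threefolds with phantoms by starting from a surface which has one, but their cohomology is then larger than that of the surface.

A full exceptional collection on a threefold of Picard rank $\rho$ has length $2+2\rho$. If $\rho=1$, the threefold is Fano by work of Galkin, Katzarkov, Mellit and Shinder \cite{gkms}. The first case beyond Fano threefolds is therefore $\rho=2$, where the basic examples are the $\PP^1$ bundles over $\PP^2$. Neither the base nor the fiber of such a bundle contains a phantom.

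\subsection{Outline}

We show that phantoms already occur in this first case.

\begin{theorem}[Theorem \ref{thm:three}]\label{thm:intro1}
Let $\FF$ be a general stable vector bundle of rank two on $\PP^2$ with $(c_1,c_2)=(-1,8)$. Then $\PP(\FF)$ has a full exceptional collection of six line bundles, and also an exceptional collection of length six which is not full. In particular, $\DD^b(\PP(\FF))$ contains a phantom. The same holds for an infinite sequence of Chern classes
\[
(c_1,c_2)=(-1,8),\ (0,17),\ (0,37),\ (-1,92),\ \dots,
\]
and the resulting threefolds belong to infinitely many deformation families.
\end{theorem}

Thus the smallest length at which the fullness conjecture fails on a non-Fano threefold is exactly six (Corollary \ref{cor:sharp}). We know of no earlier example of a phantom on a threefold of Picard rank two, or on any smooth projective variety whose Betti numbers add up to six or less. We do not answer the question about Fano threefolds, since all of our threefolds have $(-K)^3<0$.

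The phantoms in Theorem \ref{thm:intro1} are equivalent to those of Krah or to their opposites, and we use his theorem as an input. The derived category of his surface has Grothendieck group $\mathbb{Z}^{13}$, so it cannot be embedded into $\DD^b(\PP(\FF))$. However, ten of the thirteen line bundles in his collection also belong to a full exceptional collection. After removing them, we are left with a category glued from three exceptional objects, and this category still contains the phantom. It is determined by a single bilinear map, which turns out to be general.

\begin{theorem}[Theorem \ref{thm:algebra}]\label{thm:intro2}
Let $v,u,w$ be positive integers satisfying
\begin{equation}\label{eq:markov}
v^2+u^2+w^2-vuw=-10.
\end{equation}
Let $\Lambda$ be the directed algebra with three vertices whose multiplication is given by a general linear map $\CC^u\otimes\CC^v\to\CC^w$. Then $\DD^b(\mathrm{mod}\text{-}\Lambda)$ contains a phantom.
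\end{theorem}

For $(v,u,w)=(3,4,5)$ this is an ordinary, ungraded algebra of dimension $15$.

Section \ref{sect:bg} collects the results that we quote. In Section \ref{sect:three} we describe how a category glued from three exceptional objects is presented after a mutation. In Section \ref{sect:ten} we find such a category on Krah's surface and prove Theorem \ref{thm:intro2}. In Section \ref{sect:bundles} we find the same gluing data on projective bundles, which proves Theorem \ref{thm:intro1}.

\section{Background on exceptional collections}\label{sect:bg}

We work over $\CC$. A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski open subset. Every triangulated category below is an admissible subcategory of the bounded derived category of a smooth projective variety or of a finite dimensional algebra of finite global dimension, or the opposite of one. In particular, it has a dg enhancement and a Serre functor.

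\subsection{Mutations and phantoms}

Our references for this subsection are \cite{bondal,bk}. An ordered collection $(E_1,\dots,E_m)$ is \emph{exceptional} if $\RHom(E_i,E_i)=\CC$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{strong} if every $\RHom(E_i,E_j)$ is concentrated in degree zero, and \emph{full} if it generates the category. The subcategory generated by an exceptional collection is admissible.

If $\mathscr{A}\subseteq\TT$ is admissible, then
\[
\TT=\langle\mathscr{A}^\perp,\mathscr{A}\rangle=\langle\mathscr{A},{}^\perp\mathscr{A}\rangle,
\]
and left mutation through $\mathscr{A}$ is an equivalence $L_{\mathscr{A}}:{}^\perp\mathscr{A}\to\mathscr{A}^\perp$. Its inverse is right mutation. We may therefore speak of \emph{the orthogonal} of $\mathscr{A}$ when only its equivalence class matters.

Suppose that $\TT$ has a full exceptional collection of length $m$. Then $K_0(\TT)\cong\mathbb{Z}^m$, and the Hochschild homology of $\TT$ has dimension $m$. Both invariants are additive in semiorthogonal decompositions \cite{kuz-hh}. Hence the orthogonal of any non-full exceptional collection of length $m$ in $\TT$ is a phantom.

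\begin{lemma}\label{lemma:replace}
Let $\TT=\langle\mathscr{A},\mathscr{B},\mathscr{C}\rangle$ be a semiorthogonal decomposition into admissible subcategories, and let $\mathscr{B}'\subseteq\mathscr{B}$ be admissible. The orthogonal of $\langle\mathscr{A},\mathscr{B}',\mathscr{C}\rangle$ in $\TT$ is equivalent to the orthogonal of $\mathscr{B}'$ in $\mathscr{B}$.
\end{lemma}

\begin{proof}
Write $\mathscr{B}=\langle\mathscr{P},\mathscr{B}'\rangle$. Then
\[
\TT=\langle\mathscr{A},\mathscr{P},\mathscr{B}',\mathscr{C}\rangle=\langle L_{\mathscr{A}}\mathscr{P},\mathscr{A},\mathscr{B}',\mathscr{C}\rangle,
\]
and $L_{\mathscr{A}}\mathscr{P}$ is equivalent to $\mathscr{P}$.
\end{proof}

The next result allows us to move a subcategory from one ambient category to another.

\begin{theorem}[Bondal \cite{bondal}, Keller \cite{keller}]\label{thm:tilting}
The subcategory generated by a strong exceptional collection $(E_1,\dots,E_m)$ is equivalent to the bounded derived category of finite dimensional right modules over $\mathrm{End}(\bigoplus_i E_i)$.
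\end{theorem}

\subsection{Projective bundles and blow ups}\label{sect:orlov}

For a vector bundle $\FF$ of rank $r$ on a smooth projective variety $S$, we let $\pi:\PP(\FF)\to S$ be the bundle of one dimensional quotients, and we let $\xi$ be its tautological class. Thus $\mathbf{R}\pi_*\OO(\xi)=\FF$. By Orlov \cite{orl-blow},
\begin{equation}\label{eq:orlov}
\DD^b(\PP(\FF))=\langle\pi^*\DD^b(S),\ \pi^*\DD^b(S)\otimes\OO(\xi),\ \dots,\ \pi^*\DD^b(S)\otimes\OO((r-1)\xi)\rangle.
\end{equation}

Let $Z\subset\PP^2$ be a set of ten distinct points and let $p:Y_Z\to\PP^2$ be its blow up. Denote by $H$ the pullback of a line and by $E_1,\dots,E_{10}$ the exceptional curves, and put $E=\sum_iE_i$. The canonical class is $K=-3H+E$. Again by \cite{orl-blow}, the collection
\begin{equation}\label{eq:standard}
(\OO(-2H),\ \OO(-H),\ \OO,\ \OO_{E_1},\ \dots,\ \OO_{E_{10}})
\end{equation}
is exceptional and full.

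\begin{theorem}[Krah {\cite[Theorem 1.1]{krah}}]\label{thm:krah}
Put $D_i=-6H+2E-E_i$ and $F=-19H+6E$. If the ten points are general, then
\begin{equation}\label{eq:krah}
(\OO,\ \OO(D_1),\ \dots,\ \OO(D_{10}),\ \OO(F),\ \OO(2F))
\end{equation}
is an exceptional collection on $Y_Z$ which is not full.
\end{theorem}

We fix a nonempty open subset $\Omega$ of the Hilbert scheme of ten points in $\PP^2$ such that every $Z\in\Omega$ is reduced, lies on no cubic, and satisfies the conclusion of Theorem \ref{thm:krah}. For $Z\in\Omega$ we write $\mathscr{P}_Z$ for the orthogonal of the collection \eqref{eq:krah}. It is a phantom.

\section{Categories glued from three exceptional objects}\label{sect:three}

This section is linear algebra. We attach a category to a bilinear map, and we list three operations on the map which change the category at most by passing to its opposite.

\subsection{The category of a bilinear map}

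Let $V,U,W$ be nonzero finite dimensional vector spaces and let $\mu:U\otimes V\to W$ be a linear map. We say that $\mu$ has \emph{type} $(\dim V,\dim U,\dim W)$. Let $\Lambda(\mu)$ be the algebra whose indecomposable projective right modules $P_1,P_2,P_3$ satisfy
\[
\Hom(P_1,P_2)=V,\qquad\Hom(P_2,P_3)=U,\qquad\Hom(P_1,P_3)=W,
\]
with composition $\mu$, with $\mathrm{End}(P_i)=\CC$, and with $\Hom(P_j,P_i)=0$ for $j>i$. We put
\[
\TT(\mu)=\DD^b(\mathrm{mod}\text{-}\Lambda(\mu)).
\]
The triple $(P_1,P_2,P_3)$ is a full strong exceptional collection in $\TT(\mu)$. Conversely, by Theorem \ref{thm:tilting}, a strong exceptional triple with composition map $\mu$ generates a copy of $\TT(\mu)$, whatever the ambient category is.

\begin{defn}
The map $\mu$ is \emph{good} if $\TT(\mu)$ contains an exceptional triple whose orthogonal is equivalent to $\mathscr{P}_Z$ or to $\mathscr{P}_Z^{\op}$ for some $Z\in\Omega$. A triple $(v,u,w)$ of positive integers is \emph{good} if a general linear map $\CC^u\otimes\CC^v\to\CC^w$ is good.
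\end{defn}

If $\TT(\mu')$ is equivalent to $\TT(\mu)$ or to $\TT(\mu)^{\op}$, then $\mu'$ is good if and only if $\mu$ is good. In the second case one reverses the order of the exceptional triple.

\subsection{Changing the exceptional collection}

The operations below are the usual mutations of \cite{bondal}, written in terms of $\mu$.

\begin{lemma}\label{lemma:perm}
Every permutation of a good triple of integers is good.
\end{lemma}

\begin{proof}
Let $\mu$ have type $(v,u,w)$. In $\TT(\mu)^{\op}$ the collection $(P_3,P_2,P_1)$ is full, strong and exceptional. Its composition map is the map $\mu^{\op}:V\otimes U\to W$ obtained by exchanging the factors. Hence $\TT(\mu)^{\op}\cong\TT(\mu^{\op})$, and $\mu^{\op}$ has type $(u,v,w)$.

Next let $\mathscr{K}=\langle P_1,P_2\rangle\subset\TT(\mu)$, and let $\mathsf{S}$ be the Serre functor of $\mathscr{K}$. There is a distinguished triangle
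\[
Q\longrightarrow M\longrightarrow P_3
\]
with $M\in\mathscr{K}$ and $Q\in\mathscr{K}^\perp$. The object $Q$ is a shift of $L_{\mathscr{K}}P_3$, so $(Q,\mathsf{S}P_1,\mathsf{S}P_2)$ is a full exceptional collection. For $x\in\mathscr{K}$ we have isomorphisms, natural in $x$,
\[
\RHom(Q,\mathsf{S}x)\cong\RHom(M,\mathsf{S}x)\cong\RHom(x,M)^*\cong\RHom(x,P_3)^*.
\]
The first holds because $\RHom(P_3,\mathscr{K})=0$, the second is Serre duality in $\mathscr{K}$, and the third holds because $\RHom(\mathscr{K},Q)=0$. The new collection is therefore strong, with
\[
\Hom(Q,\mathsf{S}P_1)=W^*,\qquad\Hom(\mathsf{S}P_1,\mathsf{S}P_2)=V,\qquad\Hom(Q,\mathsf{S}P_2)=U^*.
\]
By naturality, its composition map is the transpose $\mu^t:V\otimes W^*\to U^*$ of $\mu$. Hence $\TT(\mu)\cong\TT(\mu^t)$, and $\mu^t$ has type $(w,v,u)$.

The assignments $\mu\mapsto\mu^{\op}$ and $\mu\mapsto\mu^t$ are linear isomorphisms, so they take general maps to general maps. The corresponding permutations generate the symmetric group on three letters.
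\end{proof}

For a subspace $U\subset W\otimes V^*$, we write $\mu_U:U\otimes V\to W$ for the contraction map.

\begin{lemma}\label{lemma:vieta}
Let $\dim V=v$ and $\dim W=w$, and assume that $0<u<vw$. The following statements are equivalent.
\begin{enumerate}
\item The triple $(v,u,w)$ is good.
\item The map $\mu_U$ is good for general $U\in\Gr(u,W\otimes V^*)$.
\item The triple $(v,w,vw-u)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Maps of type $(v,u,w)$ are the same as linear maps $\CC^u\to W\otimes V^*$. The injective ones form a dense open subset. This subset is a principal $\mathrm{GL}_u$ bundle over $\Gr(u,W\otimes V^*)$, and the maps in the fiber over $U$ are isomorphic to $\mu_U$. Since the projection is open and surjective, (1) and (2) are equivalent.

In the same way, the surjective maps $W\otimes V^*\to\CC^{vw-u}$ form a principal bundle over the same Grassmannian. So (3) holds if and only if the projection
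\[
\nu_U:W\otimes V^*\longrightarrow(W\otimes V^*)/U
\]
is good for general $U$. It remains to show that $\TT(\mu_U)\cong\TT(\nu_U)$.

Define $L\in\TT(\mu_U)$ by the distinguished triangle
\[
L\longrightarrow V\otimes P_1\longrightarrow P_2,
\]
where the second arrow is evaluation. Then $(L,P_1,P_3)$ is a full exceptional collection. Applying $\RHom(-,P_1)$ gives $\RHom(L,P_1)=V^*$. Applying $\RHom(-,P_3)$ gives a distinguished triangle
\[
U\longrightarrow W\otimes V^*\longrightarrow\RHom(L,P_3),
\]
in which the first arrow is the inclusion and the second is composition. Thus $(L,P_1,P_3)$ is strong, and its composition map is $\nu_U$.
\end{proof}

\subsection{An equation of Markov type}

Both lemmas preserve the quantity $v^2+u^2+w^2-vuw$, which is the familiar invariant of an exceptional triple \cite{bp}. We will need the solutions of Equation \ref{eq:markov}.

\begin{lemma}\label{lemma:markov}
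Let $(x,y,z)$ be a solution of Equation \ref{eq:markov} in positive integers. Then $x,y,z\geq3$, and $(x,y,xy-z)$ is again a solution in positive integers. Every such solution can be reduced to $(3,4,5)$ by this operation and by permutations.
\end{lemma}

\begin{proof}
If $x\leq2$, then $y^2+z^2-xyz\geq0$, which is impossible. By symmetry all three entries are at least $3$. The polynomial $f(t)=t^2-xyt+x^2+y^2+10$ has roots $z$ and $xy-z$. Their product is positive, so $xy-z>0$.

Among the solutions obtained from a given one, choose one for which $x+y+z$ is minimal, and order it so that $x\leq y\leq z$. Minimality gives $z\leq xy-z$, so $z$ is the smaller root of $f$. Therefore $f(y)\geq0$, which says that
\[
(x-2)y^2\leq x^2+10.
\]
If $x\geq4$, the left hand side is at least $2x^2\geq x^2+16$. So $x=3$ and $y^2\leq19$. For $y=3$, the polynomial $f(t)=t^2-9t+28$ has no real root. For $y=4$ we have $f(t)=(t-5)(t-7)$, so $z=5$.
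\end{proof}

\begin{corollary}\label{cor:oneall}
If one solution of Equation \ref{eq:markov} in positive integers is good, then all of them are.
\end{corollary}

\begin{proof}
Combine Lemmas \ref{lemma:perm}, \ref{lemma:vieta} and \ref{lemma:markov}.
\end{proof}

\section{Ten points in the plane}\label{sect:ten}

We now produce a good solution of Equation \ref{eq:markov}. We begin with a cohomology computation, which will be applied to ideal sheaves here and to vector bundles in Section \ref{sect:bundles}.

\subsection{Sheaves with a short resolution}

Let $n\geq2$ and $V=\HH^0(\PP^n,\OO(1))$. Let $A,B,C$ be vector spaces of dimensions $a,b,c$, where $c=0$ is allowed. Consider a sheaf $\FF$ on $\PP^n$ with a resolution
\begin{equation}\label{eq:res}
0\longrightarrow A\otimes\OO(-2)\xrightarrow{(\varphi,\psi)}(B\otimes\OO(-1))\oplus(C\otimes\OO)\longrightarrow\FF\longrightarrow0.
\end{equation}
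The matrix of linear forms $\varphi$ may be regarded as a linear map $\varphi':A\otimes V^*\to B$. Passing from a sheaf to such a Kronecker module is a standard device in the study of moduli of sheaves on the plane; see \cite{drezet,chw}.

\begin{lemma}\label{lemma:coh}
Assume that $\varphi'$ is surjective, and let $U$ be its kernel. The sheaves $\FF(-n)$ and $\FF(1-n)$ have cohomology only in degree $n-1$. The multiplication map
\[
\HH^{n-1}(\FF(-n))\otimes V\longrightarrow\HH^{n-1}(\FF(1-n))
\]
is isomorphic to $\mu_U:U\otimes V\to A$.
\end{lemma}

\begin{proof}
Fix an isomorphism $\HH^n(\OO(-n-1))\cong\CC$. It identifies $\HH^n(\OO(-n-2))$ with $V^*$ in such a way that multiplication by $V$ becomes contraction. Since $n\geq2$, the line bundles $\OO(-n)$ and $\OO(1-n)$ are acyclic.

Twist \eqref{eq:res} by $\OO(1-n)$. The middle term becomes acyclic, so the only cohomology of $\FF(1-n)$ is $\HH^{n-1}(\FF(1-n))\cong A$. Twisting by $\OO(-n)$ instead, we obtain an exact sequence
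\[
0\longrightarrow\HH^{n-1}(\FF(-n))\longrightarrow A\otimes V^*\xrightarrow{\varphi'}B\longrightarrow\HH^n(\FF(-n))\longrightarrow0,
\]
and we see that the other cohomology groups of $\FF(-n)$ vanish. The last assertion follows because connecting homomorphisms commute with multiplication by linear forms.
\end{proof}

The surjective maps $\varphi'$ form a principal bundle over the Grassmannian of subspaces of codimension $b$ in $A\otimes V^*$. So if $b<(n+1)a$, a property of $U$ holds for general $\varphi$ if and only if it holds for general $U$.

\begin{lemma}\label{lemma:hb}
Let $n=2$ and $(a,b,c)=(4,5,0)$. A general $\varphi$ is injective, and its cokernel is $\mathscr{I}_Z(3)$ for some $Z\in\Omega$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the open set of those $\varphi$ whose maximal minors define a subscheme $Z_\varphi$ of dimension at most zero. By the Hilbert--Burch theorem \cite[Chapter 3]{eis}, each $\varphi\in\Phi$ is injective with cokernel $\mathscr{I}_{Z_\varphi}(3)$. This resolution shows that $Z_\varphi$ has length ten. Since $\Phi$ is reduced, the subschemes $Z_\varphi$ form a flat family, so they define a morphism from $\Phi$ to the Hilbert scheme. We must check that the preimage of $\Omega$ is nonempty.

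Take any $Z\in\Omega$. We have $\HH^0(\mathscr{I}_Z(3))=0$, $\HH^2(\mathscr{I}_Z(3))=0$ and $\chi(\mathscr{I}_Z(3))=0$. Hence $\HH^1(\mathscr{I}_Z(3))=0$. As $\HH^2(\mathscr{I}_Z(2))$ also vanishes, the homogeneous ideal of $Z$ is $4$-regular. It contains no forms of degree less than four, so its minimal free resolution is linear. This resolution has length one, and $h^0(\mathscr{I}_Z(4))=5$. It therefore has the form
\[
0\longrightarrow\OO(-5)^4\longrightarrow\OO(-4)^5\longrightarrow\mathscr{I}_Z\longrightarrow0.
\]
After twisting by $\OO(3)$, we find $\varphi\in\Phi$ with $Z_\varphi=Z$.
\end{proof}

\subsection{Removing ten line bundles}

\begin{proposition}\label{prop:remove}
Let $Z\in\Omega$. Then $(\OO,\OO(H-E),\OO(2H-E))$ is an exceptional collection on $Y_Z$. The subcategory $\mathscr{B}_Z$ that it generates contains an exceptional triple whose orthogonal in $\mathscr{B}_Z$ is equivalent to $\mathscr{P}_Z$.
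\end{proposition}

\begin{proof}
We start from the full collection \eqref{eq:standard}. Since $\RHom(\OO,\OO_{E_i})=\CC$, the left mutation of $\OO_{E_i}$ through $\OO$ is a shift of $\OO(-E_i)$. So
\[
(\OO(-2H),\ \OO(-H),\ \OO(-E_1),\ \dots,\ \OO(-E_{10}),\ \OO)
\]
is a full exceptional collection. By Serre duality, we may move the first two objects to the end if we tensor them with $\OO(-K)=\OO(3H-E)$. This gives the full exceptional collection
\[
(\OO(-E_1),\ \dots,\ \OO(-E_{10}),\ \OO,\ \OO(H-E),\ \OO(2H-E)).
\]
Let $\mathscr{G}=\langle\OO(-E_1),\dots,\OO(-E_{10})\rangle$. We have shown that $\DD^b(Y_Z)=\langle\mathscr{G},\mathscr{B}_Z\rangle$, so $\mathscr{B}_Z={}^\perp\mathscr{G}$.

Now observe that $D_i=2K-E_i$. Tensoring the collection \eqref{eq:krah} with $\OO(-2K)$ gives the exceptional collection
\[
(\OO(-2K),\ \OO(-E_1),\ \dots,\ \OO(-E_{10}),\ \OO(F-2K),\ \OO(2F-2K)),
\]
whose orthogonal is equivalent to $\mathscr{P}_Z$. Let $R$ be the right mutation of $\OO(-2K)$ through $\mathscr{G}$. Then
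\[
(R,\ \OO(F-2K),\ \OO(2F-2K))
\]
is an exceptional triple in ${}^\perp\mathscr{G}=\mathscr{B}_Z$. Together with $\mathscr{G}$, it generates the same subcategory as the thirteen line bundles above. By Lemma \ref{lemma:replace}, its orthogonal in $\mathscr{B}_Z$ is equivalent to $\mathscr{P}_Z$.
\end{proof}

\begin{theorem}\label{thm:algebra}
Every solution $(v,u,w)$ of Equation \ref{eq:markov} in positive integers is good. In particular, for general $\mu$ of type $(v,u,w)$, the category $\TT(\mu)$ contains a non-full exceptional collection of length three, and hence a phantom.
\end{theorem}

\begin{proof}
Take $\varphi$ general as in Lemma \ref{lemma:hb}, with cokernel $\mathscr{I}_Z(3)$. The map $\varphi':\CC^4\otimes V^*\to\CC^5$ is surjective, and its kernel $U$ has dimension $7$. Since $\mathbf{R}p_*\OO(-E)=\mathscr{I}_Z$, we have
\[
\RHom(\OO,\OO(kH-E))=\mathbf{R}\Gamma(\PP^2,\mathscr{I}_Z(k)),\qquad\RHom(\OO(H-E),\OO(2H-E))=V.
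\]
Apply Lemma \ref{lemma:coh} with $n=2$ and $\FF=\mathscr{I}_Z(3)$. It shows that the triple
\[
(\OO[-1],\ \OO(H-E),\ \OO(2H-E))
\]
is strong, and that its composition map
\[
V\otimes\HH^1(\mathscr{I}_Z(1))\longrightarrow\HH^1(\mathscr{I}_Z(2))
\]
is isomorphic to $\mu_U^{\op}$. Hence $\mathscr{B}_Z\cong\TT(\mu_U)^{\op}$, and $\mu_U$ is good by Proposition \ref{prop:remove}.

This holds for general $\varphi$, and so for general $U\in\Gr(7,\CC^4\otimes V^*)$. By Lemma \ref{lemma:vieta}, the triple $(3,7,4)$ is good. It solves Equation \ref{eq:markov}, so the theorem follows from Corollary \ref{cor:oneall}.
\end{proof}

Recall that a finite dimensional algebra is \emph{directed} if its quiver has no oriented cycles.

\begin{corollary}
There is a directed algebra of dimension $15$ and global dimension two, with three simple modules, whose bounded derived category contains a phantom. No directed algebra with fewer simple modules has this property.
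\end{corollary}

\begin{proof}
Over a hereditary algebra, every bounded complex is a direct sum of shifted modules. So a nonzero admissible subcategory contains a nonzero module, whose class in $K_0$ is nonzero. Thus hereditary algebras have no phantoms. Directed algebras with at most two simple modules are hereditary, which proves the second claim.

For the first, take $\Lambda(\mu)$ with $\mu$ general of type $(3,4,5)$. It has dimension $3+3+4+5=15$. Its global dimension is at most two because it is directed with three vertices, and it is not hereditary because it has a phantom.
\end{proof}

\section{Phantoms on projective bundles}\label{sect:bundles}

In the decomposition \eqref{eq:orlov}, consecutive copies of $\DD^b(S)$ are glued by the cohomology of $\FF$. For $S=\PP^n$, Lemma \ref{lemma:coh} lets us prescribe part of this gluing. We use this to embed the categories of Theorem \ref{thm:algebra}.

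\subsection{Bundles over projective space}

\begin{theorem}\label{thm:bundles}
Let $n\geq2$, $a,b\geq1$ and $c\geq0$ be integers such that
\[
(n+1)^2+a^2+b^2-(n+1)ab=-10,\qquad r:=b+c-a\geq n.
\]
For general $(\varphi,\psi)$, the sequence \eqref{eq:res} defines a vector bundle $\FF$ of rank $r$ on $\PP^n$. The variety $X=\PP(\FF)$ has a full exceptional collection of $r(n+1)$ line bundles. It also has an exceptional collection of length $r(n+1)$ whose orthogonal is equivalent to $\mathscr{P}_Z$ or $\mathscr{P}_Z^{\op}$ for some $Z\in\Omega$.
\end{theorem}

\begin{proof}
The bundle of homomorphisms between the first two terms of \eqref{eq:res} is globally generated. By Bertini's theorem, the locus where a general homomorphism fails to be injective is empty or has codimension $r+1$. Since $r+1>n$, it is empty. So $\FF$ is a vector bundle of rank $r$.

Let $h$ be the pullback to $X$ of a hyperplane. By \eqref{eq:orlov} and \cite{bei}, the line bundles
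\begin{equation}\label{eq:lines}
\OO(i\xi+jh),\qquad0\leq i\leq r-1,\quad0\leq j\leq n,
\end{equation}
ordered first by $i$ and then by $j$, form a full exceptional collection. Since $r\geq2$, the bundles
\[
\OO((n-1)h),\qquad\OO(nh),\qquad\OO(\xi)
\]
are three consecutive members of it. Let $\mathscr{B}$ be the subcategory that they generate. The projection formula gives
\[
\RHom(\OO((n-1)h),\OO(nh))=V,\qquad\RHom(\OO(kh),\OO(\xi))=\mathbf{R}\Gamma(\PP^n,\FF(-k)).
\]

By Lemma \ref{lemma:markov}, the integer $u=(n+1)a-b$ is positive, and $(n+1,u,a)$ solves Equation \ref{eq:markov}. So for general $\varphi$ the map $\varphi'$ is surjective, and its kernel $U$ has dimension $u$. Lemma \ref{lemma:coh} now says that
\[
(\OO((n-1)h),\ \OO(nh),\ \OO(\xi)[n-1])
\]
is a strong exceptional triple with composition map $\mu_U$. Hence $\mathscr{B}\cong\TT(\mu_U)$.

By Theorem \ref{thm:algebra} and Lemma \ref{lemma:vieta}, the map $\mu_U$ is good for general $\varphi$. Thus $\mathscr{B}$ contains an exceptional triple whose orthogonal in $\mathscr{B}$ is $\mathscr{P}_Z$ or $\mathscr{P}_Z^{\op}$. Substitute this triple for the three generators of $\mathscr{B}$ in \eqref{eq:lines}. The result is an exceptional collection of length $r(n+1)$, and Lemma \ref{lemma:replace} identifies its orthogonal.
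\end{proof}

Taking $(n,a,b,c)=(2,4,5,d-2)$ gives a $\PP^{d-2}$ bundle over $\PP^2$ with a phantom in every dimension $d\geq3$.

\subsection{The case of threefolds}

When $n=r=2$, the bundles of Theorem \ref{thm:bundles} are general points of their moduli spaces. We will use the fact that the moduli space of stable rank two bundles on $\PP^2$ with fixed Chern classes is smooth and irreducible; see Barth \cite{barth} for even $c_1$ and Hulek \cite{hulek} for odd $c_1$. Up to twisting by a line bundle, the Chern classes of a rank two bundle are determined by its discriminant $\Delta=4c_2-c_1^2$.

\begin{theorem}\label{thm:three}
Let $a,b$ be positive integers with $3ab-a^2-b^2=19$ and $b\leq a+2$. Let $\FF$ be a general stable rank two bundle on $\PP^2$ with discriminant
\[
\Delta=(2a-b)^2+8a-2b.
\]
Then $X=\PP(\FF)$ has a full exceptional collection of six line bundles, and an exceptional collection of length six whose orthogonal is a phantom. These threefolds belong to infinitely many deformation families.
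\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:bundles} with $n=2$ and $c=a-b+2$. It proves the assertions about exceptional collections for the bundles $\FF$ defined by general $(\varphi,\psi)$. From \eqref{eq:res} we read off
\[
c_1(\FF)=2a-b,\qquad\mathrm{ch}_2(\FF)=\tfrac12b-2a.
\]
So $\Delta=c_1^2-4\,\mathrm{ch}_2$ has the stated value.

We check that $\FF$ is stable. Lemma \ref{lemma:markov} gives $a\geq3$, so $c_1(\FF)\geq a-2>0$. A destabilizing line bundle $\OO(k)\subset\FF$ would therefore have $k\geq1$. This is impossible, because \eqref{eq:res} shows that $\HH^0(\FF(-1))=0$.

Next we check that these bundles fill out a dense subset of the moduli space. Write \eqref{eq:res} as $0\to\mathscr{L}\to\mathscr{M}\to\FF\to0$. Up to sign, the Kodaira--Spencer map of the family of cokernels is the composition
\[
\Hom(\mathscr{L},\mathscr{M})\longrightarrow\Hom(\mathscr{L},\FF)\longrightarrow\Ext^1(\FF,\FF).
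\]
The first arrow is surjective because $\Ext^1(\mathscr{L},\mathscr{L})=0$. The second is surjective because
\[
\Ext^1(\mathscr{M},\FF)=\HH^1(\FF(1))^{b}\oplus\HH^1(\FF)^{c}=0,
\]
which again follows from \eqref{eq:res}. Hence the classifying map to the moduli space has surjective differential. Its image contains a nonempty open set, which is dense by irreducibility. Since twisting $\FF$ does not change $\PP(\FF)$, this proves the first assertion.

Finally, put $\eta=\xi-\tfrac12c_1h$. Then $-K_X=2\eta+3h$, $\eta^2=-\tfrac14\Delta h^2$ and $\eta h^2=1$. Hence
\begin{equation}\label{eq:degree}
(-K_X)^3=54-2\Delta.
\end{equation}
If $(a,b)$ is a solution with $a>b$, then so is $(3a-b,a)$, and $3a-b>a$. Starting from $(5,4)$, we obtain solutions with $a>b$ and with $a$ arbitrarily large. They have $\Delta>a^2$. So the deformation invariant \eqref{eq:degree} takes infinitely many values.
\end{proof}

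The first cases are listed below, with $\FF$ twisted so that $c_1\in\{0,-1\}$.
\[
\begin{array}{c|cccc}
(a,b)&(4,5)&(5,4)&(7,4)&(11,5)\\ \hline
\Delta&31&68&148&367\\
(c_1,c_2)&(-1,8)&(0,17)&(0,37)&(-1,92)\\
(-K_X)^3&-8&-82&-242&-680
\end{array}
\]

\begin{corollary}\label{cor:sharp}
The smallest $m$ for which a smooth projective threefold that is not Fano has both a full and a non-full exceptional collection of length $m$ is $m=6$.
\end{corollary}

\begin{proof}
The threefold with $(c_1,c_2)=(-1,8)$ has $(-K_X)^3=-8$, so it is not Fano, and it has collections of both kinds of length six.

Conversely, suppose that a threefold has a full exceptional collection of length $m$. By additivity of Hochschild homology and the Hochschild--Kostant--Rosenberg isomorphism,
\[
m=\sum_ph^{p,p}=2+2h^{1,1}.
\]
So $m<6$ forces $m=4$. By \cite[Theorem 1.1]{gkms}, a threefold with a full exceptional collection of length four is $\PP^3$, a quadric, or one of the Fano threefolds $V_5$ and $V_{22}$. All of these are Fano.
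\end{proof}

\begin{remark}
In the first case, $(a,b,c)=(4,5,1)$, Krah's surface can be seen inside the threefold. By Lemma \ref{lemma:hb}, the resolution \eqref{eq:res} gives an exact sequence
\[
0\longrightarrow\OO\longrightarrow\FF\longrightarrow\mathscr{I}_Z(3)\longrightarrow0.
\]
The corresponding member of $|\xi|$ is $Y_Z$. Since $c_1(\FF)=3$, we have $-K_X=2\xi$. Moving $\OO$ to the end of the collection \eqref{eq:lines} therefore gives
\[
\DD^b(X)=\langle\mathscr{B},\ \mathscr{B}\otimes\OO(\xi)\rangle,\qquad\mathscr{B}=\langle\OO(h),\OO(2h),\OO(\xi)\rangle.
\]
So this threefold contains two semiorthogonal copies of the phantom.
\end{remark}

\subsection{Connection with Fano varieties}

In higher dimensions, Theorem \ref{thm:bundles} also produces Fano varieties.

\begin{corollary}
A general complete intersection of three divisors of bidegree $(1,1)$ in $\PP^3\times\PP^6$ is a Fano $\PP^3$ bundle over $\PP^3$ whose derived category contains a phantom.
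\end{corollary}

\begin{proof}
Take $(n,a,b,c)=(3,3,7,0)$ in Theorem \ref{thm:bundles}. We have $16+9+49-84=-10$ and $r=4$. The resolution \eqref{eq:res} presents $\PP(\FF)$ as the stated complete intersection. By adjunction, its anticanonical bundle is the restriction of $\OO(1,4)$, which is ample.
\end{proof}

In dimension three, the first of our families has anticanonical degree $-8$. This is analogous to the value $K^2=-1$ for Krah's surface, and it suggests the following question, which we leave open.

\begin{question}
Can a $\PP^1$ bundle $X$ over $\PP^2$ with $(-K_X)^3\geq0$ contain a phantom?
\end{question}

\end{document}
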